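# A short proof of the $L^p$ bounds for eigenfunctions on large genus random surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gilmore, Le Masson, Sahlsten and Thomas on $L^p$ norms of Laplace eigenfunctions on Weil–Petersson random surfaces. The analytic part consists of one elementary kernel bound and the positivity of the Fejér kernel. No spectral gap is used, so the bound $O(1/\sqrt{\log g})$ follows for every $p>2$, with polynomial dependence on the eigenvalue.

## 1. Introduction

Let $X=\Gamma\backslash\mathbb H$ be a closed, connected, oriented hyperbolic surface of genus $g\ge2$. Let $\mathbb P_g$ be the Weil–Petersson probability measure on moduli space, and put
$$\rho=\min\{1,\operatorname{InjRad}(X)\}.$$
We write $|E|$ for area. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute unless subscripts indicate otherwise.

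**Theorem A** (Gilmore–Le Masson–Sahlsten–Thomas [GLST, Theorem 1.1]). *There is $\delta>0$ such that, for all $c>0$ and $0<b<\frac12$, the following holds with probability $1-O(g^{-1/2+\delta(c+b)}+g^{-2b})$. Let $\Delta\psi=\lambda\psi$ and $\|\psi\|_2=1$.*

1. *If $\lambda\ge\frac14$, and $\lambda_1(X)\ge\frac14-\beta^2$ with $0\le\beta<\frac12$, then $\|\psi\|_p\lesssim_{p,\lambda,c}(\rho\log g)^{-1/2}$ for $2+4\beta<p\le\infty$.*
2. *If $\lambda<\frac14-\varepsilon$ with $\varepsilon>0$, then $\|\psi\|_p\lesssim\rho^{-1}(g^{c\sqrt\varepsilon}-1)^{-(1-2/p)}$ for $2<p\le\infty$.*

**The factor $\rho$.** The statement in [GLST] prints $\operatorname{InjRad}(X)$ in place of $\rho$. The version with $\rho$ is the one proved there, and it is the one we prove. Indeed, their lattice point count (Lemma 6.1) is $O(1+r/\operatorname{InjRad}(X))$, and Thomas [Th] later records the resulting constant as $1/\rho$. The truncation cannot be dropped from the theorem. Without it, letting $p\downarrow2$ in part 2 would give $\operatorname{InjRad}(X)\lesssim1$ with probability tending to one, contradicting the Poisson law for short geodesics [MP].

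We prove the following stronger statement.

**Theorem B.** *Let $g\ge2$ and $T>0$. With probability $1-O(e^{9T}/g)$, every eigenfunction $\Delta\psi=\lambda\psi$ with $\|\psi\|_2=1$ satisfies the following, where $M=(1+\lambda)^{3/2}/\rho$.*

*If $\lambda\ge\frac14$, then for every measurable $E\subset X$ and every $2<p\le\infty$,*
$$\int_E|\psi|^2\lesssim\frac{\log(1+M|E|)}{T},\tag{1}$$
$$\|\psi\|_p\lesssim_p\frac{M^{1/2-1/p}}{\sqrt T}.\tag{2}$$

*If $\lambda=\frac14-\sigma^2$ with $\sigma>0$, then for every $2<p\le\infty$,*
$$\|\psi\|_p\lesssim\big(\rho\,e^{\sigma T}\big)^{-(1/2-1/p)}.\tag{3}$$

**Theorem B implies Theorem A.** Take $T=2c\log g$. The exceptional probability is $O(g^{-1+18c})$, so $\delta=18$ works for every $b$. Since $M\ge1$, (2) gives part 1, whatever the value of $\beta$. In part 2 we have $\sigma>\sqrt\varepsilon$, so the right side of (3) is at most $\rho^{-1/2}(g^{c\sqrt\varepsilon})^{-(1-2/p)}$. This is smaller than the required bound. ∎

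### Previous work

The simplest earlier proof of Theorem A that I know has two halves.

The geometric half is due to Monk and Thomas [MT]. They replaced the multicurves with unboundedly many components used in [GLST] by pairs of pants and one-holed tori. Meriaz [Me, Theorem 1.2] recently showed that a second shortest primitive loop at a point is simple and meets the shortest loop only at that point. This also leads to such subsurfaces.

The analytic half is [GLST, §§3–4], which adapts a graph argument of Brooks and Le Masson [BLM]. It combines kernel and tail estimates from [BL2], a $TT^*$ argument, Riesz–Thorin interpolation and the spectral gap. A second family of operators handles $\lambda<\frac14$.

The much deeper spectral gap theorems [AM, HMT] make part 1 applicable to any fixed $p>2$, with probability tending to one. Kim and Tao [KT] prove polynomial sup norm decay for random covers by the polynomial method, and announce an adaptation to the Weil–Petersson model.

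### What is new

The main simplification is to replace the whole analytic half by a direct proof of (1). All the bounds (2) follow from (1) by rearrangement. We need no $TT^*$ argument, operator interpolation, spectral gap, tail estimate or imported kernel bound. The same operators handle $\lambda<\frac14$ in three lines.

Inequalities like (1) originate with Brooks and Lindenstrauss [BL1], and the trigonometric polynomial we use is that of Ganguly and Srivastava [GS]. Thomas [Th] carried their method to surfaces. In our notation, he showed that a set of mass $\mu=\int_E|\psi|^2$ has area $|E|\gtrsim\rho\mu\,e^{d(\lambda)\mu T}$ for some $d(\lambda)>0$. For $|E|$ and $\rho$ of order one this gives only $\mu\lesssim_\lambda(\log T)/T$, which is too weak for Theorem A. We remove the loss by choosing the time step according to the area of $E$ rather than its mass.

The geometric half follows the strategy of [MT], and its conclusions are known, with better constants. We give short, complete proofs. The topological step becomes the empty-disc argument for planarity of Gabriel graphs (see [MS]). One convolution inequality then treats all topological types at once.

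## 2. Standard inputs

Besides basic surface topology, we use the following four results. All four are also inputs to [GLST].

**(S) Selberg transform** [Iw, §1.8]. Let $G\in C_c^\infty(\mathbb R)$ be even, and put
$$\widehat G(s)=\int_{\mathbb R}G(u)\cos(su)\,du,\qquad \kappa(r)=-\frac1{\sqrt2\,\pi}\int_r^\infty\frac{G'(u)\,du}{\sqrt{\cosh u-\cosh r}}.$$
The operator on $L^2(X)$ with kernel $\sum_{\gamma\in\Gamma}\kappa(d(z,\gamma z'))$ multiplies each eigenfunction of eigenvalue $\frac14+s^2$ by $\widehat G(s)$.

Let $V_{h,n}(x)$ be the Weil–Petersson volume of the moduli space of genus $h$ surfaces with boundary lengths $x=(x_1,\dots,x_n)$. Write $V_{h,n}=V_{h,n}(0)$ and $V_g=V_{g,0}$.

**(V1) Integration formula** [Mi1, Theorem 7.1]. Fix a multicurve with $k\le3$ components that cuts a genus $g$ surface into pieces of signatures $(h_i,n_i)$. The expected number of geodesic multicurves in its mapping class group orbit with total length at most $\ell$ is
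$$\lesssim\frac1{V_g}\int_{x\in\mathbb R_+^k,\ \sum x_j\le\ell}\ \prod_iV_{h_i,n_i}(x^{(i)})\;x_1\cdots x_k\,dx,$$
where $x^{(i)}$ lists the boundary lengths of the $i$-th piece.

**(V2)** [Mi2, (3.7)]. We have $V_{h,n}(x)\le e^{(x_1+\dots+x_n)/2}V_{h,n}$.

**(V3)** [MZ, Theorem 1.2]. For fixed $n$ and $h\to\infty$, we have $V_{h,n}\sim C(2h-3+n)!\,(4\pi^2)^{2h-3+n}/\sqrt h$ with $C>0$. Hence, for $n\le3$ and $m=2h-2+n\ge1$,
$$V_{h,n}\asymp v_m:=(4\pi^2)^m\,m!\;m^{-3/2}.$$

## 3. Random surfaces are locally cyclic

Call $X$ **$L$-cyclic** if, for each $z\in\mathbb H$, the set $\{\gamma\in\Gamma:d(z,\gamma z)\le L\}$ lies in a cyclic subgroup of $\Gamma$.

Call a family of at most three disjoint simple closed geodesics a **tangle** if cutting along it produces a piece of Euler characteristic $-1$ adjacent to every curve of the family.

**Lemma 1.** *If $X$ is not $L$-cyclic, it has a tangle of total length at most $4L$.*

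*Proof.* Take a point $z$ where the condition fails, and write $|\gamma|=d(z,\gamma z)$. Let $\alpha_1$ be a shortest nontrivial element. Let $\alpha_2$ be a shortest element outside the centraliser of $\alpha_1$. This centraliser is cyclic, so $|\alpha_1|,|\alpha_2|\le L$. Each $\alpha_i$ is shortest outside a subgroup, so it is not a product of two strictly shorter elements.

Call the $\Gamma$-translates of the segments $[z,\alpha_1z]$ and $[z,\alpha_2z]$ *edges*. They have the following property.

> $(*)$ The closed disc with an edge as diameter contains no point of $\Gamma z$ except the endpoints of that edge.

Indeed, a third point $\gamma z$ in the disc on $[z,\alpha_iz]$ would be at distance less than $|\alpha_i|$ from both endpoints. Then $\alpha_i=\gamma\cdot(\gamma^{-1}\alpha_i)$ would be a product of two shorter elements.

Suppose that edges $[u,v]$ and $[u',v']$ share an interior point $x$. Label them so that $u'$ is nearest to $x$ among the four endpoints. If $o$ is the midpoint of $[u,v]$, then
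$$d(o,u')\le d(o,x)+\min\{d(x,u),d(x,v)\}=\tfrac12d(u,v).$$
By $(*)$, $u'\in\{u,v\}$. The two edges therefore leave $u'$ in the same direction, and by $(*)$ they coincide.

No nontrivial element of $\Gamma$ preserves an edge, since it would fix the midpoint. As $\alpha_2\ne\alpha_1^{\pm1}$, the two segments $[z,\alpha_iz]$ thus project to simple loops that meet only at their base point.

A regular neighbourhood $N$ of these loops has Euler characteristic $-1$, so it is a pair of pants or a one-holed torus. Capping a boundary curve of $N$ with a disc makes its fundamental group abelian. Since $\alpha_1$ and $\alpha_2$ do not commute, no boundary curve of $N$ is contractible in $X$.

If two boundary curves are homotopic, they bound an annulus outside $N$, and we replace both by its core. The curves are now disjoint, essential and pairwise non-homotopic, so an isotopy of $X$ carries them to geodesics [FM, §1.2]. These geodesics form a tangle. Up to homotopy, $\partial N$ runs twice along each loop, so the total length is at most $2(|\alpha_1|+|\alpha_2|)\le4L$. ∎

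**Lemma 2.** *The probability that $X$ has a tangle of total length at most $\ell$ is $O((1+\ell)^6e^\ell/g)$.*

*Proof.* Besides the piece of Euler characteristic $-1$, a tangle leaves $q\in\{1,2,3\}$ pieces, each with at most three boundary components. Their Euler characteristics $-m_1,\dots,-m_q$ satisfy $m_i\ge1$ and $\sum m_i=m:=2g-3$.

The mapping class group orbit of the tangle is determined by its dual graph, with vertices labelled by Euler characteristics. This graph has at most three edges, so each tuple $(m_i)$ accounts for $O(1)$ orbits. Each curve gives two boundary components. By (V1)–(V3), the expected number of tangles of length at most $\ell$ is therefore
$$\lesssim\frac{(1+\ell)^6e^\ell}{v_{m+1}}\sum_{q=1}^3\ \sum_{m_1+\dots+m_q=m}v_{m_1}\cdots v_{m_q}.$$
We have $\prod m_i!\le m!$, and some $m_i$ is at least $m/3$. Summing freely over the other indices bounds the inner sum by
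$$(4\pi^2)^m\,m!\cdot q\,(m/3)^{-3/2}\,\zeta(3/2)^{q-1}\lesssim v_m\lesssim v_{m+1}/g.$$
Markov's inequality finishes the proof. ∎

Taking $L=2T+2$ and $\ell=8T+8$, we conclude that
$$X\text{ is }(2T+2)\text{-cyclic with probability }1-O(e^{9T}/g).$$
The rest of the paper proves (1)–(3) on every $(2T+2)$-cyclic surface.

## 4. A kernel bound

Fix $\psi$ as in Theorem B and write $\lambda=\frac14+s_*^2$. Extend $\psi$ to an orthonormal eigenbasis $(\psi_j)$ with eigenvalues $\frac14+s_j^2$, where $s_j\in\mathbb R\cup i[0,\frac12]$.

Fix once and for all a smooth even function $\eta\ge0$ with integral $1$ and support in $[-\frac12,\frac12]$. Put
$$\varphi=\eta*\eta,\qquad a=(1+\lambda)^{-1/2}\le1,\qquad w(s)=\widehat\varphi(as)=\widehat\eta(as)^2.$$
The function $\widehat\eta$ is real on both coordinate axes, and $|as_*|\le1$. Hence
$$0\le w(s_j)\le\cosh\tfrac12<2\quad\text{for all }j,\qquad w(s_*)\ge\cos1>\tfrac12.\tag{4}$$
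Define smoothed wave operators by $W_t\psi_j=w(s_j)\cos(ts_j)\,\psi_j$.

**Lemma 3.** *For $0\le t\le T$ and $f\in L^2(X)$,*
$$|\langle W_tf,f\rangle|\lesssim Me^{-t/4}\|f\|_1^2.$$

*Proof.* We have $w(s)\cos(ts)=\widehat G(s)$ for
$$G(u)=\frac1{2a}\Big(\varphi\Big(\frac{u-t}a\Big)+\varphi\Big(\frac{u+t}a\Big)\Big).$$
For $u\ge0$, this vanishes unless $|u-t|\le1$. Both $G'$ and $G''$ are $O(a^{-3})$, and $G'(0)=0$. So for $u\ge0$ in the support of $G$,
$$|G'(u)|\lesssim a^{-3}\min\{u,1\}\lesssim a^{-3}e^{-t}\sinh u.$$
The function $\kappa$ in (S) therefore vanishes for $r\ge t+1$, and otherwise satisfies
$$|\kappa(r)|\lesssim a^{-3}e^{-t}\int_r^{t+1}\frac{\sinh u\,du}{\sqrt{\cosh u-\cosh r}}\le2a^{-3}e^{-t}\sqrt{\cosh(t+1)}\lesssim a^{-3}e^{-t/2}.$$

Now fix $z,z'\in\mathbb H$ and count the $\gamma$ with $d(z,\gamma z')\le t+1$. If $\gamma_0$ is one of them, then each $\gamma\gamma_0^{-1}$ moves $z$ by at most $2t+2$. As $X$ is $(2T+2)$-cyclic, these elements are powers $\omega^m$ of a single $\omega\ne1$. Since $d(z,\omega^mz)\ge2\rho|m|$, there are at most $1+2(t+1)/\rho\lesssim e^{t/4}/\rho$ of them.

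Thus the kernel of $W_t$ is uniformly $O(a^{-3}\rho^{-1}e^{-t/4})=O(Me^{-t/4})$. ∎

## 5. Proof of Theorem B

In both parts of the spectrum we choose a combination of the $W_t$ that is a nonnegative operator, and keep only the contribution of $\psi$.

### Proof of (3)

Here $s_*=i\sigma$. The function $w(s)(1+\cos Ts)$ is nonnegative at every $s_j$, and is at least $\frac14e^{\sigma T}$ at $s_*$. By Lemma 3, for all $f\in L^2(X)$,
$$\tfrac14e^{\sigma T}|\langle f,\psi\rangle|^2\le\langle(W_0+W_T)f,f\rangle\lesssim M\|f\|_1^2.$$
Since $M\le2/\rho$, duality gives $\|\psi\|_\infty^2\lesssim\rho^{-1}e^{-\sigma T}$. Now use $\|\psi\|_p\le\|\psi\|_\infty^{1-2/p}$. ∎

### Proof of (1)

Here $s_*$ is real. Put
$$A=M|E|,\qquad\tau=4\log(2+A),\qquad n=\lfloor T/\tau\rfloor+1,$$
so that $(n-1)\tau\le T<n\tau$. The Fejér kernel
$$F(\theta)=\sum_{|m|<n}\Big(1-\frac{|m|}n\Big)\cos m\theta$$
is nonnegative on $\mathbb R$, and $F(0)=n$. Following [GS], set
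$$P(s)=\sum_{|m|<n}\Big(1-\frac{|m|}n\Big)\big(1+\cos m\tau s_*\big)\cos m\tau s.$$
The coefficients lie in $[0,2]$, so $P(s)\ge0$ for imaginary $s$. For real $s$,
$$P(s)=F(\tau s)+\tfrac12F(\tau(s-s_*))+\tfrac12F(\tau(s+s_*)).$$
Hence $P\ge0$ on $\mathbb R$ too, and $P(s_*)\ge n/2$. Together with (4), this gives, for every $f\in L^2(X)$,
$$\frac n4|\langle f,\psi\rangle|^2\le\sum_jw(s_j)P(s_j)|\langle f,\psi_j\rangle|^2\le4\sum_{m=0}^{n-1}|\langle W_{m\tau}f,f\rangle|.\tag{5}$$

Take $f=\psi\mathbf 1_E$ and $\mu=\int_E|\psi|^2$. Then $\langle f,\psi\rangle=\|f\|_2^2=\mu$, and $\|f\|_1^2\le|E|\mu$ by Cauchy–Schwarz.

In the last sum of (5), the term $m=0$ is at most $2\mu$ by (4), and is $O(A\mu)$ by Lemma 3. Again by Lemma 3, the remaining terms total
$$\lesssim A\mu\sum_{m\ge1}(2+A)^{-m}=\frac{A\mu}{1+A}.$$
Therefore $n\mu^2\lesssim\mu\min\{1,A\}$. Since $n>T/\tau$,
$$\mu\lesssim\frac{\min\{1,A\}\log(2+A)}T\lesssim\frac{\log(1+A)}T.\qquad∎$$

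### Proof of (2)

Let $\psi^*$ be the decreasing rearrangement of $|\psi|$ on $(0,|X|)$. Apply (1) to a set of area $y$ on which $|\psi|\ge\psi^*(y)$. This gives
$$\psi^*(y)^2\lesssim\frac MT\,\Phi(My),\qquad\text{where }\Phi(x)=\frac{\log(1+x)}x.$$
The function $\Phi$ belongs to $L^{p/2}(0,\infty)$ for every $2<p\le\infty$. Hence
$$\|\psi\|_p^2=\|(\psi^*)^2\|_{p/2}\lesssim\frac{M^{1-2/p}}T\,\|\Phi\|_{p/2}.$$
This proves (2), and completes the proofs of Theorems B and A. ∎

## References

- **[AM]** N. Anantharaman, L. Monk, *Friedman–Ramanujan functions in random hyperbolic geometry and application to spectral gaps II*, preprint (2025).
- **[BL1]** S. Brooks, E. Lindenstrauss, *Non-localization of eigenfunctions on large regular graphs*, Israel J. Math. 193 (2013).
- **[BL2]** S. Brooks, E. Lindenstrauss, *Joint quasimodes, positive entropy, and quantum unique ergodicity*, Invent. Math. 198 (2014).
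- **[BLM]** S. Brooks, E. Le Masson, *$L^p$ norms of eigenfunctions on regular graphs and on the sphere*, IMRN (2020); arXiv:1710.10922.
- **[FM]** B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
- **[GLST]** C. Gilmore, E. Le Masson, T. Sahlsten, J. Thomas, *Short geodesic loops and $L^p$ norms of eigenfunctions on large genus random surfaces*, Geom. Funct. Anal. 31 (2021), 62–110; arXiv:1912.09961.
- **[GS]** S. Ganguly, N. Srivastava, *On non-localization of eigenvectors of high girth graphs*, IMRN (2021); arXiv:1803.08038.
- **[HMT]** W. Hide, D. Macera, J. Thomas, *Spectral gap with polynomial rate for Weil–Petersson random surfaces*, preprint (2025).
- **[Iw]** H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., AMS, 2002.
- **[KT]** E. Kim, Z. Tao, *Polynomial bounds for eigenfunctions and eigenvalues on random covers of hyperbolic surfaces*, arXiv:2603.01127.
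- **[Me]** D. Meriaz, *Local Weyl law and length-minimising loops on hyperbolic surfaces*, arXiv:2607.24060.
- **[Mi1]** M. Mirzakhani, *Simple geodesics and Weil–Petersson volumes of moduli spaces of bordered Riemann surfaces*, Invent. Math. 167 (2007).
- **[Mi2]** M. Mirzakhani, *Growth of Weil–Petersson volumes and random hyperbolic surfaces of large genus*, J. Differential Geom. 94 (2013).
- **[MP]** M. Mirzakhani, B. Petri, *Lengths of closed geodesics on random surfaces of large genus*, Comment. Math. Helv. 94 (2019).
- **[MS]** D. Matula, R. Sokal, *Properties of Gabriel graphs relevant to geographic variation research and the clustering of points in the plane*, Geographical Analysis 12 (1980).
- **[MT]** L. Monk, J. Thomas, *The tangle-free hypothesis on random hyperbolic surfaces*, IMRN (2022), 18154–18185; arXiv:2008.09363.
- **[MZ]** M. Mirzakhani, P. Zograf, *Towards large genus asymptotics of intersection numbers on moduli spaces of curves*, Geom. Funct. Anal. 25 (2015); arXiv:1112.1151.
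- **[Th]** J. Thomas, *Delocalisation of eigenfunctions on large genus random surfaces*, Israel J. Math. 250 (2022); arXiv:2002.01403.
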